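\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\un}{\underline{n}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Nonabelian Cohen--Lenstra moments]{A short proof of Wood's theorem on nonabelian Cohen--Lenstra moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wood's theorem on the average number of unramified $G$-extensions of a quadratic extension of $\F_q(t)$ as $q\to\infty$. We use a lifting invariant with values in a finite group, on which Frobenius acts by a power map, and we only need this invariant for covers branched at one fixed set of rational numbers. The proof makes no assumption on the center of the Galois group, and it gives an asymptotic formula where the original theorem has a lower bound.
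\end{abstract}
\maketitle

\section{Introduction}

The heuristics of Cohen and Lenstra \cite{CL} predict, for an abelian group $G$ of odd order, how many unramified $G$-extensions a quadratic field has on average. In response to a question of Bhargava, Wood \cite{Wood19} made a prediction for every finite group $G$ and supported it with a theorem over $\F_q(t)$. In this paper we give a simpler proof of that theorem.

The extensions are sorted by the Galois group of their Galois closure, which is a subgroup $G'$ of $G\wr S_2=(G\times G)\rtimes\langle\sigma\rangle$. Put $\Lambda=G'\cap(G\times G)$, and let $c$ be the set of involutions in $G'\setminus\Lambda$. The group $G'$ is \emph{admissible} if $\sigma\in G'$, the set $c$ generates $G'$, and the first projection $\Lambda\to G$ is onto. Let $N$ be the number of conjugacy classes in $c$. An admissible $G'$ is \emph{good} if $N=1$. We write $E^-_{q,n}(G,G')$ (resp.\ $E^+_{q,n}(G,G')$) for the average number of unramified $G$-extensions of type $G'$, split completely at infinity, of an imaginary (resp.\ real) quadratic extension of $\F_q(t)$ whose discriminant has norm $q^{2n}$. These averages and the reduced Schur multiplier $H_2(G',c)$ are defined in Section~\ref{S:defs}.

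\begin{theorem}[{\cite[Theorem 1.2]{Wood19}}]\label{T:main}
Let $G$ be a finite group, let $G'\subset G\wr S_2$ be admissible, and let $q$ run through the prime powers coprime to $|G'|$. If $G'$ is good, then for all sufficiently large $n$,
\[
\lim_{q\to\infty}\frac{E^-_{q,n}(G,G')}{|H_2(G',c)[q-1]|}=\frac1{|\Aut_{G'}(G)|},
\qquad
\lim_{q\to\infty}\frac{E^+_{q,n}(G,G')}{|H_2(G',c)[q-1]|}=\frac1{|c|\,|\Aut_{G'}(G)|}.
\]
If $G'$ is not good, there is a $\kappa>0$ such that for all sufficiently large $n$,
\[
\liminf_{q\to\infty}\frac{E^\pm_{q,n}(G,G')}{|H_2(G',c)[q-1]|}\ge\kappa\, n^{N-1}.
\]
\end{theorem}

Wood assumes that $G'$ has trivial center, which we will not need. She writes the last assertion with a limit, but her argument bounds the lower limit, and Section~\ref{S:example} shows that the limit need not exist. We obtain that assertion from an asymptotic formula, Equation~\eqref{E:asymp}.

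Like Wood, we follow the plan of Yu, Achter \cite{Achter}, and Ellenberg, Venkatesh, and Westerland \cite{EVW16,EVW12}: the extensions are the $\F_q$-points of a Hurwitz scheme, and the problem is to count the components fixed by Frobenius. For this, \cite{Wood19} quotes the theory of the universal lifting invariant from \cite[Sections 7 and 8]{EVW12}, of which \cite{Wood21} is a later account. That invariant takes values in a Tate twist of an infinite central extension of $G'$, formed using a specially defined ``discrete action'' of $\hat\Z^\times$. It has to be constructed algebraically in positive characteristic and shown to be constant in families. Its Frobenius-fixed values are then found by a computation in a Schur cover.

Two observations make all of these steps unnecessary. The first is that, since $c$ consists of involutions, we can require their lifts to be involutions as well. This gives a \emph{finite} central extension $W$ of $G'$. A $G'$-cover of the affine line with inertia in $c$ lifts canonically to $W$, and our invariant is the monodromy at infinity of the lift. The Galois group acts on it through the cyclotomic character, so the condition for a component to be fixed is just
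\[
w^q=w.
\]
The second is that the Galois action on the components can be read off from a single fiber of the Hurwitz scheme, and we take the fiber over $(t-1)\cdots(t-d)\in\Q[t]$. The invariant is therefore never needed in positive characteristic or in an algebraic family.

We quote no results on Hurwitz schemes or lifting invariants. Our inputs are the five-term sequence in group homology, the Riemann existence theorem, three general facts from \cite{SGA1} that we state where they are used, and the Lang--Weil estimate. The last of these replaces the trace formula, the comparison of Betti numbers, and the theory of weights used in \cite{Wood19}.

\subsection{Earlier work}
Lifting invariants go back to Serre \cite{Serre} and Fried (see \cite{Fried10}). The group $W$ is known in the theory of quandles \cite{Joyce,GHV}, and Lemma~\ref{L:W} is a finite counterpart of \cite[Theorem 7.5.1]{EVW12} and \cite[Theorem 2.5]{Wood21}. Proposition~\ref{P:orbits} is a form of the Conway--Parker theorem. We prove it by the usual stabilization argument (\cite[Appendix]{FV}, \cite[Theorem 3.1]{Wood21}), adapted to $W$. Lemmas~\ref{L:rigid} and~\ref{L:trans} are the bookkeeping of \cite[Sections 2.1 and 4.2]{Wood19}. The computation of the Galois action is Fried's branch cycle argument \cite{Fried77}, with a base point at infinity as in \cite{EVW12}; Seguin \cite{Seguin} also studies this action on lifting invariants in characteristic zero. The use of Abhyankar's lemma to compare components in different characteristics goes back to Fulton \cite{Fulton}.

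Theorem~\ref{T:main} has analogs for extensions that are not quadratic \cite{LWZ,LW,SW}. The homological stability theorems of Landesman and Levy \cite{LL24,LL25} give much deeper results in which $q$ is fixed, and Santens \cite{Santens} uses them to find the leading constant in Malle's conjecture over $\F_q(t)$. The component counts in \cite{LWZ,LW,LL25,Santens} still rest on the universal lifting invariant. Our simplification uses the fact that inertia has order $2$, and we prove nothing for fixed $q$.

\subsection{Outline of the paper}
In Section~\ref{S:defs}, we recall the definitions. In Section~\ref{S:lift}, we introduce $W$ and use it to classify braid orbits. In Section~\ref{S:proof}, we prove Theorem~\ref{T:main}. Section~\ref{S:example} contains the example mentioned above and is not used in the proof.

\subsection{Notation}
We fix $G$ and an admissible $G'$, and all implied constants may depend on them. The conjugacy classes in $c$ are $c_1,\dots,c_N$. The group $\Aut(G)$ acts diagonally on $G\wr S_2$, and $\Aut_{G'}(G)$ is the stabilizer of $G'$. We write $A[m]$ for the $m$-torsion of an abelian group $A$, and $\chi:\Gal(\bar\Q/\Q)\to\hat\Z^\times$ for the cyclotomic character.

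\section{Definitions and background}\label{S:defs}

\subsection{The averages $E^\pm$ and $\tilde E^\pm$}
In this section we recall the definitions of \cite[Section 2]{Wood19}. Let $Q=\F_q(t)$ and $n\ge3$. Throughout,
\[
d=2n-1\ \text{ in the imaginary ($-$) case},\qquad d=2n\ \text{ in the real ($+$) case}.
\]
We average over the fields $K_f=Q(\sqrt f)$, where $f\in\F_q[t]$ is one of the $q^d-q^{d-1}$ monic squarefree polynomials of degree $d$. All extensions of $Q$ are taken inside a separable closure of $\F_q((t^{-1/2}))$, which singles out an inertia group at $\infty$.

Let $L/K_f$ be an unramified Galois extension, split completely at the places over $\infty$, and let $\tilde L$ be its Galois closure over $Q$. In the real case, a \emph{twist} is any involution $y\in\Gal(\tilde L/Q)$ that is nontrivial on $K_f$. In the imaginary case the only twist is the generator $y$ of the inertia group at $\infty$. A twist and an isomorphism $\rho:\Gal(L/K_f)\to G$ define an embedding
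\begin{equation}\label{E:embed}
\Gal(\tilde L/Q)\to G\wr S_2,\qquad y\mapsto\sigma,\qquad x\mapsto(\rho(x),\rho(yxy))\ \text{ for }x\in\Gal(\tilde L/K_f).
\end{equation}
Its image is the \emph{type} of $(L,\rho,y)$. Let $\tilde E^\pm_{q,n}$ be the average over $f$ of the number of triples of type $G'$. Let $E^\pm_{q,n}=E^\pm_{q,n}(G,G')$ be the average number of fields $L$ that occur in such a triple.

\begin{lemma}\label{L:rigid}
We have $\tilde E^-_{q,n}=|\Aut_{G'}(G)|\,E^-_{q,n}$. We also have $\tilde E^+_{q,n}\le|c|\,|\Aut_{G'}(G)|\,E^+_{q,n}$, with equality if $G'$ is good.
\end{lemma}
\begin{proof}
Fix a field $L$ that occurs. Composing $\rho$ with $\alpha\in\Aut(G)$ applies $\alpha$ to the type, so each twist lies in either $0$ or $|\Aut_{G'}(G)|$ triples of type $G'$. There is one twist in the imaginary case, and there are $|c|$ in the real case. If $G'$ is good, these $|c|$ twists are conjugate under $\Gal(\tilde L/Q)$, and hence under $\Gal(\tilde L/K_f)$, since a twist centralizes itself. The latter group preserves $L$, and conjugating $\rho$ and $y$ together preserves the type. So in this case every twist contributes.
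\end{proof}

\subsection{The reduced Schur multiplier}
Commuting elements $x,y\in G'$ define a map $\Z^2\to G'$. Let $\langle x,y\rangle\in H_2(G',\Z)$ be the image of the standard generator of $H_2(\Z^2,\Z)$. The group $H_2(G',c)$ is the quotient of $H_2(G',\Z)$ by the classes $\langle x,y\rangle$ with $x\in c$. It is finite and killed by $|G'|$.

\section{A finite lifting invariant}\label{S:lift}

This section contains all of the group theory. We first define the invariant, then determine the group in which it lies, and then show that it classifies braid orbits.

\subsection{Definition of the invariant}

\begin{definition}
Let $W$ be the group with generators $\hat x$ for $x\in c$, and relations
\[
\hat x^2=1,\qquad \hat x\hat y\hat x=\widehat{xyx}\qquad(x,y\in c).
\]
Let $A$ be the kernel of the surjection $W\to G'$ given by $\hat x\mapsto x$. The \emph{lifting invariant} of a tuple $v=(x_1,\dots,x_r)$ of elements of $c$ is $w(v)=\hat x_1\cdots\hat x_r\in W$. Its \emph{multidegree} is $\un=(n_1,\dots,n_N)$, where $n_i$ is the number of entries in $c_i$.
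\end{definition}

If $w\in W$ has image $g\in G'$, the relations give
\begin{equation}\label{E:conj}
w\hat xw^{-1}=\widehat{gxg^{-1}}.
\end{equation}
In particular, $A$ is central. The relations also show that $W^{\mathrm{ab}}=(\Z/2\Z)^N$, and the image there of $w(v)$ is $\un$ modulo $2$.

Next we find the reduced Schur multiplier inside $A$.

\begin{lemma}\label{L:W}
We have $A\cap[W,W]\simeq H_2(G',c)$. Hence $W$ is finite, and every prime dividing $|W|$ divides $|G'|$. If $G'$ is good, then $A\simeq H_2(G',c)$.
\end{lemma}
\begin{proof}
Let $F$ be the free product of groups of order $2$ indexed by $c$, and let $R$ be the kernel of $F\to G'$. Since $H_2(F,\Z)=\bigoplus_c H_2(\Z/2\Z,\Z)=0$, the five-term sequence gives
\[
H_2(G',\Z)\simeq(R\cap[F,F])/[F,R].
\]
By naturality, $\langle x,y\rangle$ corresponds up to sign to the commutator of lifts of $x$ and $y$. Let $\bar F$ be the quotient of $F/[F,R]$ by these commutators, for $x\in c$ and $y$ centralizing $x$. Then $\bar F$ is a central extension of $G'$, and the kernel of $[\bar F,\bar F]\to G'$ is $H_2(G',c)$.

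By \eqref{E:conj}, the map $F\to W$ factors through $\bar F$. For a map in the other direction, choose $x_i\in c_i$ and consider the generator of $\bar F$ indexed by $x_i$. Its centralizer is the full preimage of the centralizer of $x_i$, so its conjugacy class maps bijectively to $c_i$. Together these $N$ classes lift $c$ bijectively to a conjugation-invariant set of involutions, and so they define a map $W\to\bar F$. Both maps lie over $G'$. A commutator in a central extension of $G'$ depends only on the images of its arguments in $G'$, so the two maps are mutually inverse on commutator subgroups. This proves the first claim.

The second follows because $|W|=2^N\,|H_2(G',c)|\,|[G',G']|$ and $|G'|$ is even. If $N=1$, then $[W,W]$ is the kernel of $W\to G'\to S_2$, so it contains $A$.
\end{proof}

\subsection{Braid orbits}
A \emph{braid move} replaces consecutive entries $(x,y)$ of a tuple by $(xyx,x)$, or inversely by $(y,yxy)$. In other words, an entry may pass a neighbor at the cost of conjugating that neighbor. We write $\sim$ for the resulting equivalence relation. Braid moves preserve the multidegree, the lifting invariant, and the subgroup generated by the entries. Let $\O(\un)$ be the set of orbits of tuples of multidegree $\un$ whose entries generate $G'$.

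\begin{proposition}\label{P:orbits}
The numbers $|\O(\un)|$ are bounded. There is an $n_0$ such that, if all $n_i\ge n_0$, the lifting invariant is a bijection from $\O(\un)$ to the set of elements of $W$ whose image in $W^{\mathrm{ab}}$ is $\un$ modulo $2$.
\end{proposition}
\begin{proof}
Moving a pair $(x,x)$ past $y$, and then moving $y$ past the pair, gives
\[
(x,x,y)\sim(y,x,x)\sim(yxy,yxy,y).
\]
So a pair $(x,x)$ moves freely through a tuple, and it can be conjugated by any of the other entries without changing them. If $v$ generates $G'$, the orbit of the concatenation $(x,x)v$ therefore depends only on the orbit of $v$ and the class $c_i$ of $x$. This defines commuting maps $s_i:\O(\un)\to\O(\un+2e_i)$, where $e_i$ is the $i$th basis vector.

If $n_i\ge2|c|$, then $s_i$ is onto. Indeed, a generating tuple of multidegree $\un+2e_i$ contains some $x\in c_i$ three times. Move the first two copies to the front. The remaining entries still include $x$, so they generate $G'$.

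It follows that $|\O(\un)|$ is bounded. In each class modulo $2$, choose a vector that minimizes $|\O(\un)|$ subject to all $n_i\ge2|c|$, and let $n_0$ exceed every coordinate of the chosen vectors. When all $n_i\ge n_0$, surjectivity forces $|\O(\un)|$ to equal the minimum for its class. So every $s_i$ is bijective in this range.

Now let $v,v'$ be generating tuples of the same multidegree in this range, with $w(v)=w(v')$. By the presentation of $W$, we can pass from $v$ to $v'$ by braid moves and by inserting and deleting pairs $(x,x)$. Since pairs move freely, we can make all the insertions first and all the deletions last. Thus $uv\sim u'v'$, where $u$ and $u'$ are concatenations of pairs, necessarily of the same multidegree. One composite of the $s_i$ therefore sends the orbits of $v$ and $v'$ to the same orbit, and so $v\sim v'$.

Finally, write each of the finitely many elements of $W$ as $w(v)$, adding pairs so that $v$ contains every element of $c$. Enlarge $n_0$ beyond the lengths of these tuples. Adding further pairs then proves surjectivity.
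\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

In this section we identify the triples of Section~\ref{S:defs} with the $\F_q$-points of a scheme $Y$, find the Galois action on the components of $Y_{\bar\Q}$, and count points.

\subsection{Translation to marked extensions}
Let $k$ be a field in which $|G'|$ is invertible, and let $f\in k[t]$ be monic and squarefree of degree $d$. The expansion $\sqrt f=t^{d/2}+\cdots$ places $K_f=k(t,\sqrt f)$ inside $k((t^{-1/2}))$.

\begin{definition}\label{D:marked}
A \emph{marked extension} of $K_f$ is a field $M$ with $K_f\subset M\subset k((t^{-1/2}))$, unramified over $K_f$ and Galois over $k(t)$, together with an identification $\Gal(M/k(t))=G'$ under which $\Gal(M/K_f)=\Lambda$. When $d$ is odd, we also require that $t^{1/2}\mapsto-t^{1/2}$ restrict to $\sigma$.
\end{definition}

\begin{lemma}\label{L:trans}
For $k=\F_q$, the triples $(L,\rho,y)$ of type $G'$ over $K_f$ are in bijection with the marked extensions of $K_f$.
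\end{lemma}
\begin{proof}
Given a triple, $\tilde L/K_f$ is unramified and split completely over $\infty$. So $\tilde L\subset\F_q((t^{-1/2}))$, and \eqref{E:embed} makes $\tilde L$ a marked extension. Conversely, a marked extension $M$ has a place of degree one over $\infty$. As $M/Q$ is Galois and $M/K_f$ is unramified, $M/K_f$ is split completely over $\infty$. The first projection $\Lambda\to G$ defines $L$ and $\rho$, and we take $y=\sigma$. Every $x\in\Lambda$ equals $(\rho(x),\rho(\sigma x\sigma))$, so $\tilde L=M$ and \eqref{E:embed} is the given identification. The two constructions are mutually inverse.
\end{proof}

\subsection{The Hurwitz scheme and its components}
Let $\Conf^d$ be the scheme over $\Z[1/|G'|]$ of monic squarefree polynomials of degree $d$. We use Grothendieck's specialization theorem for the fundamental group in the following form (\cite[Expos\'es X and XIII]{SGA1}; see also \cite[Section 5]{DM}).

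\begin{theorem}[Grothendieck]\label{T:Groth}
Let $C\to S$ be a smooth proper family of geometrically connected curves with a section $e$, and let $\Lambda$ be a finite group of order invertible on $S$. The functor of isomorphism classes of $\Lambda$-torsors over $C$ with a section above $e$ is represented by a finite \'etale $S$-scheme.
\end{theorem}

We apply this to the family of hyperelliptic curves.

\begin{lemma}\label{L:Y}
There is a finite \'etale map $Y\to\Conf^d$ such that the $k$-points of $Y$ above $f$ correspond, naturally in $k$, to the marked extensions of $K_f$.
\end{lemma}
\begin{proof}
Let $C\to\Conf^d$ be the smooth proper family with affine equation $u^2=f(t)$, and let $\iota$ be its involution $u\mapsto-u$. Let $e$ be the section at infinity at which $u=t^{d/2}+\cdots$. Consider triples $(Z,z,z')$, where $Z\to C$ is a $\Lambda$-torsor and $z,z'$ are sections above $e,\iota e$. They are parametrized by a finite \'etale cover of $\Conf^d$, namely the pullback along $\iota e$ of the universal torsor of Theorem~\ref{T:Groth}. This cover has an involution: compose $Z\to C$ with $\iota$, twist the action of $\Lambda$ by $\sigma$, and exchange $z$ with $z'$. Let $Y$ be the locus where the triple is fixed, $Z$ is geometrically connected, and, if $d$ is odd, $z=z'$. Each of these conditions is open and closed.

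A triple is fixed exactly when $\iota$ lifts to an automorphism of $Z$ that conjugates $\Lambda$ as $\sigma$ does and exchanges $z$ with $z'$. An automorphism of the torsor fixing $z$ is trivial, so this lift is unique and has order $2$. Thus a fixed triple is the same as a pair $(Z,z)$ with an extension of the action to $G'=\Lambda\rtimes\langle\sigma\rangle$ in which $\sigma$ covers $\iota$; here $z'=\sigma z$.

For a $k$-point of $Y$, the field $k(Z)$ has the same completion at $z$ as $K_f$ has at $e$, and so it embeds in $k((t^{-1/2}))$. For $d$ odd, the stabilizer of $z$ is generated by $t^{1/2}\mapsto-t^{1/2}$, so $\sigma z=z$ is the last condition of Definition~\ref{D:marked}. Conversely, a marked extension is the function field of such a curve $Z$, and its embedding gives the rational point $z$, which makes $Z$ geometrically connected.
\end{proof}

The next proposition is the main step of the proof.

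\begin{proposition}\label{P:Galois}
The components of $Y_{\bar\Q}$ correspond to the braid orbits of tuples in $c^d$ that generate $G'$ and have product $\sigma^d$. An element $\tau\in\Gal(\bar\Q/\Q)$ sends a component with multidegree $\un$ and lifting invariant $w$ to one with multidegree $\un$ and lifting invariant $w^{1/\chi(\tau)}$.
\end{proposition}
\begin{proof}
Every component meets the fiber over $f=(t-1)\cdots(t-d)$, and we work in that fiber. Inside the Puiseux field $\bigcup_m\bar\Q((t^{-1/m}))$, let $\Omega$ be the maximal algebraic extension of $\bar\Q(t)$ unramified outside $1,\dots,d,\infty$. Put $\Pi=\Gal(\Omega/\bar\Q(t))$. Take standard loops $\gamma_1,\dots,\gamma_d$ around $1,\dots,d$, based far out on the positive real axis, whose product $\gamma$ is a large circle. By the Riemann existence theorem, $\Pi$ is the free profinite group on the $\gamma_j$, and $\gamma_j$ generates an inertia group at $j$. The element $\gamma$ acts on Puiseux series by
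\[
t^{1/m}\mapsto\exp(2\pi\sqrt{-1}/m)\,t^{1/m}.
\]
So the marked extensions of $K_f$ over $\bar\Q$ are the surjections $\phi:\Pi\to G'$ with all $\phi(\gamma_j)\in c$ and $\phi(\gamma)=\sigma^d$. These are the tuples in the statement. The components of $Y_{\bar\Q}$ are those of the covering space $Y(\C)$, that is, the orbits of $\pi_1(\Conf^d(\C),f)$ on the fiber. This group is generated by half twists of adjacent roots. A half twist drags $(\gamma_j,\gamma_{j+1})$ to $(\gamma_j\gamma_{j+1}\gamma_j^{-1},\gamma_j)$ and fixes the other loops, so it acts by a braid move. This proves the first claim.

Given $\phi$, define $\hat\phi:\Pi\to W$ by $\gamma_j\mapsto\widehat{\phi(\gamma_j)}$. The lifting invariant of $\phi$ is then $w=\hat\phi(\gamma)$. Any generator $\delta$ of an inertia group at $j$ is conjugate to $\gamma_j^{\,\lambda}$ for some $\lambda\in\hat\Z^\times$. Raising an involution to the power $\lambda$ does not change it. Hence $\phi(\delta)$ is conjugate to $\phi(\gamma_j)$, and \eqref{E:conj} gives
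\begin{equation}\label{E:lift}
\hat\phi(\delta)=\widehat{\phi(\delta)}.
\end{equation}

Let $\tau$ act on Puiseux series through their coefficients. It preserves $\Omega$, and it sends $\phi$ to the marked extension whose tuple has entries $\phi(\delta_j)$, where $\delta_j=\tau^{-1}\gamma_j\tau$. As $j$ is rational, $\delta_j$ generates an inertia group at $j$. So the multidegree is unchanged. Evaluating on $t^{1/m}$ shows that $\tau^{-1}\gamma\tau=\gamma^{1/\chi(\tau)}$. By \eqref{E:lift}, the new lifting invariant is therefore
\[
\hat\phi(\delta_1)\cdots\hat\phi(\delta_d)=\hat\phi(\tau^{-1}\gamma\tau)=w^{1/\chi(\tau)}.\qedhere
\]
\end{proof}

\subsection{Counting points}
For $q=p^r$ coprime to $|G'|$, let $\tau_q\in\Gal(\bar\Q/\Q)$ be the $r$th power of a Frobenius element at $p$. Let $b(q)$ be the number of components of $Y_{\bar\Q}$ fixed by $\tau_q$. The following standard estimate holds for any finite \'etale cover of $\Conf^d$, and we include a proof.

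\begin{lemma}\label{L:count}
We have $|Y(\F_q)|=b(q)\,q^d+O_d(q^{d-1/2})$.
\end{lemma}
\begin{proof}
We use two facts.
\begin{enumerate}
\item (Abhyankar's lemma \cite[XIII, 5.2 and 5.3]{SGA1}.) Let $X$ be a regular scheme and $D$ a regular divisor with local equation $s=0$. Suppose that a finite \'etale cover of $X\setminus D$ is tame at the generic points of $D$. Then the normalization of $X$ in it is, \'etale locally on $X$, a disjoint union of covers $u^m=s$ with $m$ invertible.
\item (Stein factorization \cite[X, 1.2]{SGA1}.) A smooth proper map factors as a smooth proper surjection with geometrically connected fibers, followed by a finite \'etale map.
\end{enumerate}
Let $P_j$ be the scheme over $\Z[1/|G'|]$ of $j$ distinct ordered points of the affine line. It is the complement of $j$ disjoint sections in $\P^1\times P_{j-1}$. A finite \'etale cover $Y_j\to P_j$ is tame along these sections, because their generic points have characteristic zero. By (1), the normalization of $\P^1\times P_{j-1}$ in $Y_j$ is a smooth proper curve over $P_{j-1}$. Let $Y_{j-1}\to P_{j-1}$ be the finite \'etale cover given by (2). A smooth connected curve stays connected when finitely many points are removed, so $Y_j\to Y_{j-1}$ is a smooth surjection with geometrically connected fibers.

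Starting from $Y_d=Y\times_{\Conf^d}P_d$, we obtain a smooth surjection $Y_d\to Y_0$ with geometrically connected fibers, where $Y_0$ is finite \'etale over $P_0=\Spec\Z[1/|G'|]$. In particular $Y_0$ is the normalization of $P_0$ in $Y_d$, so it inherits the action of $S_d$. The sets of components of $Y_{\bar\Q}$ and $Y_{\bar\F_p}$ are then $Y_0(\bar\Q)/S_d$ and $Y_0(\bar\F_p)/S_d$. Reduction identifies these sets and carries $\tau_q$ to the Frobenius of $\F_q$. Thus exactly $b(q)$ components of $Y_{\bar\F_p}$ are defined over $\F_q$, and the others contain no $\F_q$-points.

The components are smooth, hence irreducible, of dimension $d$. Their degrees are bounded independently of $p$, since $Y$ is defined by a fixed set of equations in an affine space. By Lang--Weil \cite{LangWeil}, a geometrically irreducible $d$-dimensional variety over $\F_q$ of bounded degree in a fixed affine space has $q^d+O(q^{d-1/2})$ rational points. The lemma follows.
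\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemmas~\ref{L:trans}, \ref{L:Y}, and~\ref{L:count},
\[
\tilde E^\pm_{q,n}=\frac{|Y(\F_q)|}{q^d-q^{d-1}}=b(q)+O_n(q^{-1/2}).
\]
Consider first the components with all $n_i\ge n_0$. By Propositions~\ref{P:orbits} and~\ref{P:Galois}, they correspond to the pairs $(\un,w)$ with $\un$ in this range such that
\[
\textstyle\sum_i n_i=d,\qquad w=a\hat\sigma^d\ \text{ for some }a\in A,\qquad w\text{ maps to }\un\text{ in }(\Z/2\Z)^N.
\]
By Lemma~\ref{L:W}, $q$ is coprime to $|W|$, so $\chi(\tau_q)\equiv q\pmod{|W|}$. By Proposition~\ref{P:Galois}, such a component is fixed by $\tau_q$ exactly when $w^q=w$. Since $a$ is central, $\hat\sigma^2=1$, and $q$ is odd, this says that $a\in A[q-1]$. Projecting to $S_2$ shows that, for every $a$, the image of $w$ in $(\Z/2\Z)^N$ has coordinate sum $d$ modulo $2$.

Suppose that $G'$ is good and $d\ge n_0$. Then $\un=(d)$ is the only multidegree and the parity condition is automatic, so
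\[
b(q)=|A[q-1]|=|H_2(G',c)[q-1]|.
\]
Lemma~\ref{L:rigid} now gives the two limits.

Suppose that $N\ge2$. For each $a$, the number of $\un\in\Z_{\ge0}^N$ with sum $d$ and the required parities is $n^{N-1}/(N-1)!+O(n^{N-2})$. Only $O(n^{N-2})$ multidegrees with sum $d$ have some $n_i<n_0$, and by Proposition~\ref{P:orbits} each of them carries a bounded number of components. Hence
\begin{equation}\label{E:asymp}
\tilde E^\pm_{q,n}=|A[q-1]|\,\frac{n^{N-1}}{(N-1)!}+O(n^{N-2})+O_n(q^{-1/2}),
\end{equation}
where the first implied constant is independent of $q$ and $n$. We have $|A[q-1]|\ge|H_2(G',c)[q-1]|$ by Lemma~\ref{L:W}, so Lemma~\ref{L:rigid} gives the lower bound.
\end{proof}

\section{Example: a case with no limit in $q$}\label{S:example}

In this section we show that the lower limit in Theorem~\ref{T:main} cannot be replaced by a limit, even when $G'$ has trivial center.

Let $B=(\Z/4\Z)^2$, with standard basis $b_1,b_2$, and let $D=B\rtimes\langle\sigma\rangle$, where $\sigma$ acts by $-1$. Let $V$ be the augmentation ideal of $\F_3[D]$. Put $G=V\rtimes B$ and $G'=V\rtimes D$, and embed $G'$ in $G\wr S_2$ by $\sigma\mapsto\sigma$ and $g\mapsto(g,\sigma g\sigma)$ for $g\in G$. Since $D$ acts faithfully on $V$ with no nonzero fixed vector, $G'$ has trivial center. The subgroup generated by $c$ is normal and contains $D$, so it contains $[V,D]=V$. Thus $G'$ is admissible. It is not good, because $\sigma$ and $b_1\sigma$ are not conjugate in $D$.

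Give $B\times\Z/4\Z$ the product $(x,r)(y,s)=(x+y,r+s+\det(x,y))$, and let $\tilde D$ be its semidirect product with $\langle\sigma\rangle$ acting by $(x,r)\mapsto(-x,r)$. The elements $(x,0)\sigma$ are involutions, and conjugation by $\sigma$ or by $(y,s)$ changes $x$ to $-x$ or $x+2y$, respectively. They therefore define a map $W\to\tilde D$ over $G'\to D$, which restricts to a map $\psi:A\to\Z/4\Z$. The image of $W$ contains $(b_1,0)(b_2,0)(-b_1-b_2,0)=(0,1)$. The cube of a preimage of this element lies in $A$, so $\psi$ is onto. Reducing all coordinates modulo $2$ gives an abelian quotient of $\tilde D$, so $\psi$ sends $H=A\cap[W,W]$ into $2\Z/4\Z$.

By \eqref{E:asymp}, the coefficient of $n^{N-1}/(N-1)!$ in $\tilde E^-_{q,n}/|H_2(G',c)[q-1]|$ is the index of $H$ in $H\cdot A[q-1]$. If $q\equiv1\pmod{|W|}$, this index is $|A/H|$. If $q\equiv3\pmod4$, then $\psi$ sends $H\cdot A[q-1]$ into $2\Z/4\Z$, and the index is at most $|A/H|/2$. So for every sufficiently large $n$, the ratio $E^-_{q,n}/|H_2(G',c)[q-1]|$ has no limit as $q\to\infty$.

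\end{document}
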